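\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\res}{res}

\title{Linear forms and incidence bounds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tartarotti recently proved Szemer\'edi--Trotter-type bounds for algebraic and valuative relations over valued fields with finite residue field $\mathbb F_q$, with a power saving independent of $q$. We give a short proof which uses only Gaussian elimination, the pigeonhole principle and the K\H{o}v\'ari--S\'os--Tur\'an theorem. The power saving becomes explicit, the constant is at most linear in $q$, and Tartarotti's point-line bound $O_q(|P|^{8/9}|L|^{5/9}+|P|+|L|)$ is a special case. A variant of the argument gives the Szemer\'edi--Trotter bound over these fields up to a logarithmic factor.
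\end{abstract}

\section{Introduction}

Call a relation $E\subseteq A\times B$ \emph{$K_{d,s}$-free} if any $d$ distinct elements of $A$ have fewer than $s$ common neighbours in $B$. The basic estimate for such relations is the only result that we use without proof.

\begin{fact}[K\H{o}v\'ari--S\'os--Tur\'an \cite{KST}]\label{fact: KST}
If $A$ and $B$ are finite and $E\subseteq A\times B$ is $K_{d,s}$-free, then
\[|E|=O_{d,s}\big(|A||B|^{1-\frac1d}+|B|\big).\]
\end{fact}

Write $I(P,L)$ for the set of incidences between a set $P$ of points and a set $L$ of lines in a plane. This relation is $K_{2,2}$-free, and over the reals it is much smaller than Fact \ref{fact: KST} requires.

\begin{fact}[Szemer\'edi--Trotter \cite{ST}]\label{fact: ST}
In $\mathbb R^2$, we have $|I(P,L)|=O\big(|P|^{\frac23}|L|^{\frac23}+|P|+|L|\big)$.
\end{fact}

Power savings are also known for algebraic relations in characteristic zero \cite{ES} and for semi-algebraic relations \cite{FPSSZ}. In characteristic $p$, Lewko \cite{Lewko} and Miao and Xie \cite{MX} proved Fact \ref{fact: ST} with an extra term $|P||L|/p$, and Yu \cite{Yu} found the sharp bound over algebraically closed fields. These results apply to $\overline{\mathbb F}_p$, which contains arbitrarily large finite planes, so they give no power saving when $p$ is fixed.

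Bays and Martin \cite{BM} obtained a power saving over every field with a valuation whose residue field $\mathbb F_q$ is finite. Examples are $\mathbb F_q(t)$, $\mathbb F_q((t))$ and all finitely generated fields. Their exponent depends on $q$, and Tartarotti \cite{Tar} removed this dependence. Our purpose is to give an elementary proof of Tartarotti's theorem.

We use the definitions of \cite{Tar}. Given a valued field $(F,v)$ and tuples of variables $x$ and $y$, a relation $E\subseteq F^x\times F^y$ is \emph{valuative} if it is a Boolean combination of sets
\[W_{f,g}:=\{(a,b): v(f(a,b))<v(g(a,b))\},\qquad f,g\in F[x,y].\]
Its \emph{description complexity} is at most $k$ if the lengths of $x$ and $y$, the number of sets $W_{f,g}$ used, and the degrees of the polynomials are all at most $k$. Algebraic relations are valuative, because the zero set of $f$ is the complement of $W_{f,0}$. We write $E(A,B):=E\cap(A\times B)$.

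\begin{main}[cf.\ {\cite[Theorem 4.1]{Tar}}]\label{thm: main}
Given positive integers $k$ and $d$, there is $\epsilon=\epsilon(k,d)>0$ with the following property. Let $(F,v)$ be a valued field with residue field $\mathbb F_q$, and let $E\subseteq F^x\times F^y$ be valuative of description complexity at most $k$. If $A\subseteq F^x$ and $B\subseteq F^y$ are finite and $E(A,B)$ is $K_{d,s}$-free, then
\[|E(A,B)|=O_{d,s,k}\big(q\,|A|^{1-\epsilon}|B|^{1-\frac{1-\epsilon}{d}}+|A|+|B|\big).\]
\end{main}

The value of $\epsilon$, which is left implicit in \cite{Tar}, is given in Theorem \ref{thm: general}. For points and lines it equals $\frac19$. We thus recover the second main result of \cite{Tar}, whose proof there takes a separate construction.

\begin{main}[cf.\ {\cite[Theorem 4.3]{Tar}}]\label{thm: point line}
Let $(F,v)$ be a valued field with residue field $\mathbb F_q$. For finite sets $P$ of points and $L$ of lines in $F^2$,
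\[|I(P,L)|=O\big(q^{\frac13}|P|^{\frac89}|L|^{\frac59}+|P|+|L|\big).\]
\end{main}

The plane $\mathbb F_q^2$ shows that some dependence on $q$ is needed in both theorems. One more page of argument gives the following bound, which to our knowledge is new.

\begin{main}\label{thm: sharp}
In the setting of Theorem \ref{thm: point line}, with $L$ non-empty,
\[|I(P,L)|=O_q\Big(\big(|P||L|\log(2|L|)\big)^{\frac23}+|P|+|L|\Big).\]
\end{main}

Over $\mathbb F_q(t)$ this is optimal apart from the logarithm, by an example in \cite{BM}. Take the points, and the slope-intercept pairs of the lines, to be all pairs of polynomials of degrees less than $j$ and $2j$ respectively. There are $q^{3j}$ points, $q^{3j}$ lines and $q^{4j}$ incidences.

\medskip
The proof in \cite{Tar} shows that algebraically closed valued fields are distal relative to their residue field. It treats one variable at a time, using quantifier elimination and decompositions into balls, and then applies the distal incidence bound of \cite{CGS,CPS}, which rests on a cutting lemma. We neither use nor reprove the theorem on relative distality.

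Instead, we treat all variables at once by taking the monomials in $x$ as coordinates, so that the polynomials become linear forms. Gaussian elimination, with each pivot chosen by a vote among the points, gives a basis in which many points see almost no cancellation in these forms. Where there is no cancellation, valuations are compared by looking at ratios of two coordinates, and this is a problem in one dimension. The outcome is a large set of points on which almost all of the comparisons are constant. One such set at a time is enough for counting edges, so no cell decomposition or cutting lemma is needed.

The ingredients have the following precedents.
\begin{itemize}
\item Lemma \ref{lem: pivot} is an approximate version of the fact that a membrane in a Bruhat--Tits building is a union of apartments \cite{KT,JSY}; see also the non-archimedean Carath\'eodory theorem in \cite{CM}. Moving a point to one of its nearest hyperplanes and inducting on the dimension is an idea from the work of Chazelle and Welzl on crossing numbers \cite{CW,Welzl}.
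\item Lemma \ref{lem: line} is a simple case of the analysis of balls in \cite{BM,Tar}. From \cite{Tar} we take the insight that fixing a residue puts $q$ in the constant and not in the exponent.
\item Lemma \ref{lem: count} yields the same exponents as \cite{CGS,CPS}. Its proof combines the use of Fact \ref{fact: KST} inside a cell, as in \cite{CEGSW}, with the deletion of vertices of low degree, as in \cite{FPSSZ}.
\end{itemize}

\subsection{Overview}
Section \ref{sec: background} fixes notation and reduces incidence bounds to finding sets that are rarely crossed. Section \ref{sec: forms} finds such sets. Theorems \ref{thm: main} and \ref{thm: point line} follow in Section \ref{sec: general}. Section \ref{sec: point line} proves Theorem \ref{thm: sharp} and is not needed for the other two.

\section{Background}\label{sec: background}

\subsection{Notation}
From now on $(F,v)$ is a valued field with residue field $\mathbb F_q$ and arbitrary value group $\Gamma$, and $v(0)=\infty$. We extend the residue map to $\res:F\to\mathbb F_q\cup\{\infty\}$ by putting $\res(x)=\infty$ when $v(x)<0$. A \emph{family} may have repeated members, and these are counted with multiplicity.

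\subsection{Crossings and Zarankiewicz bounds}
Given $E\subseteq A\times B$, we say that $b\in B$ \emph{crosses} $U\subseteq A$ if $b$ is adjacent to some but not all elements of $U$.

\begin{lemma}\label{lem: count}
Let $d,\tau\geq2$ be integers and let $\epsilon:=\frac{d-1}{\tau d-1}$. Let $E\subseteq A\times B$ be a $K_{d,s}$-free relation between finite sets, and let $N\geq|B|\geq1$. Suppose that for every $A_0\subseteq A$ and every integer $1\leq u\leq|A_0|$, some $u$-element subset of $A_0$ is crossed by at most $N(u/|A_0|)^{1/\tau}$ elements of $B$. Then
\[|E|=O_{d,s}\big(|A|^{1-\epsilon}N^{\tau\epsilon}+|A|+|B|\big).\]
\end{lemma}

Note that $\tau\epsilon=1-\frac{1-\epsilon}{d}\leq1$, so that $\epsilon\leq\frac12$.

\begin{proof}
We delete points of $A$ one at a time. Suppose that the set $A_0$ of remaining points has size $j\geq(2d+2)N^{1/d}$. Put
\[w:=(N^\tau/j)^{\frac1{\tau d-1}},\qquad u:=\lceil w\rceil+d.\]
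Both $w$ and $d+1$ are at most $j/2$, so $u\leq j$. Choose a $u$-element set $U\subseteq A_0$ crossed by at most
\[N(u/j)^{1/\tau}=(w^{\tau d-1}u)^{1/\tau}\leq u^d\]
elements of $B$. By Fact \ref{fact: KST}, these elements send $O(u^d)$ edges to $U$. Since $u\geq d$, fewer than $s$ elements of $B$ are adjacent to all of $U$, and the rest are adjacent to none of it. Hence some point of $U$ has degree $O(u^{d-1})=O(1+N^{\tau\epsilon}j^{-\epsilon})$. Delete this point and repeat. Summing over $j\leq|A|$, we delete $O(|A|+|A|^{1-\epsilon}N^{\tau\epsilon})$ edges in all.

When we stop, the number $j$ of remaining points is at most $|A|$ and is $O(N^{1/d})$, so $j=O(|A|^{1-\epsilon}N^{\epsilon/d})$. By Fact \ref{fact: KST}, the number of remaining edges is
\[O\big(jN^{1-\frac1d}+|B|\big)=O\big(|A|^{1-\epsilon}N^{\tau\epsilon}+|B|\big).\qedhere\]
\end{proof}

\section{Linear forms over valued fields}\label{sec: forms}

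Fix an $F$-vector space $V$ of dimension $D\geq1$, and real numbers $0<\delta\leq1$ and $N\geq1$. By a \emph{form} we mean a linear map $V\to F$.

\begin{definition}
Let $e_1,\dots,e_D$ be a basis of $V$, let $a=\sum_ia_ie_i$, and let $f$ be a form. The \emph{terms} of $f$ at $a$ are the summands $a_if(e_i)$ of $f(a)$. We say that $f$ \emph{cancels} at $a$ if
\[v(f(a))>\min_iv\big(a_if(e_i)\big).\]
\end{definition}

\begin{lemma}\label{lem: pivot}
Let $A$ be a finite family of vectors in $V$ and let $\mathcal L$ be a family of at most $N$ forms. There are a basis of $V$ and a subfamily $A'\subseteq A$ with $|A'|\geq\delta^{D-1}|A|$ such that at each $a\in A'$, at most $(D-1)\delta N$ members of $\mathcal L$ cancel.
\end{lemma}

\begin{proof}
We use induction on $D$. When $D=1$, no form cancels. Let $D>1$ and fix a non-zero $e_1\in V$. Once a complement $H$ of $Fe_1$ is chosen, we write $a=a_1e_1+a^*$ with $a^*\in H$. We first find $H$ and $A_1\subseteq A$ with $|A_1|\geq\delta|A|$ such that for each $a\in A_1$, all but at most $\delta N$ forms $f\in\mathcal L$ satisfy
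\begin{equation}\label{eq: pivot}
v(f(a))\leq v\big(a_1f(e_1)\big).
\end{equation}

This inequality is automatic outside $\mathcal L_1:=\{f\in\mathcal L:f(e_1)\neq0\}$. If $|\mathcal L_1|\leq\delta N$, take any $H$ and $A_1:=A$. Otherwise, let each $a\in A$ vote for the $\lceil\delta N\rceil$ forms $f\in\mathcal L_1$ for which $v(f(a)/f(e_1))$ is largest, breaking ties arbitrarily. Some $g\in\mathcal L_1$ receives at least $\delta|A|$ votes. Let $A_1$ consist of its voters and let $H:=\ker g$. Then $a_1=g(a)/g(e_1)$. So for $a\in A_1$, inequality \eqref{eq: pivot} can fail only for the $\lceil\delta N\rceil-1$ other forms for which $a$ voted.

Now apply the inductive hypothesis to the vectors $(a^*)_{a\in A_1}$ and the forms $(f|_H)_{f\in\mathcal L}$. This gives $A'\subseteq A_1$ and a basis $e_2,\dots,e_D$ of $H$. Suppose that \eqref{eq: pivot} holds and that $f|_H$ does not cancel at $a^*$. Then for $i\geq2$,
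\[v\big(a_if(e_i)\big)\geq v(f(a^*))=v\big(f(a)-a_1f(e_1)\big)\geq v(f(a)).\]
Together with \eqref{eq: pivot}, this says that $f$ does not cancel at $a$. Thus at most $\delta N+(D-2)\delta N$ forms cancel at any $a\in A'$.
\end{proof}

Finiteness of the residue field enters through the next lemma.

\begin{lemma}\label{lem: line}
Let $X$ and $C$ be finite families in $F^\times$ with $|C|\leq N$. There is a subfamily $X'\subseteq X$ with $|X'|\geq\frac{\delta}{2q}|X|$ such that, for all but at most $\delta N$ members $c$ of $C$, the map $x\mapsto\res(cx)$ is constant on $X'$.
\end{lemma}

\begin{proof}
List $C$ in order of valuation and mark every $\lceil\delta N\rceil$-th member. There are at most $1/\delta$ marked members, and removing their valuations from $\Gamma$ leaves at most $1/\delta+1$ open intervals. Hence $F^\times$ is covered by at most $q/\delta+1\leq2q/\delta$ sets of the following two kinds:
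\begin{enumerate}
\item[(i)] $\{x:\res(c_0x)=\alpha\}$, where $c_0$ is marked and $\alpha\in\mathbb F_q^\times$;
\item[(ii)] $\{x:-v(x)\in J\}$, where $J$ is one of the intervals.
\end{enumerate}
In a set of kind (i), the ratio of any two elements has residue $1$, so $\res(cx)$ is constant for every $c$. On a set of kind (ii), $\res(cx)$ is constantly $0$ or constantly $\infty$ unless $v(c)\in J$. The members $c$ with $v(c)\in J$ are consecutive and unmarked, so there are fewer than $\delta N$ of them. Let $X'$ be the part of $X$ in the most popular set.
\end{proof}

We combine the two lemmas. Put
\begin{equation}\label{eq: constants}
\tau:=D-1+\binom D2,\qquad\kappa:=2^{-D}(2q)^{-\binom D2}.
\end{equation}

\begin{prop}\label{prop: homogeneous}
Let $A$ be a non-empty finite family of vectors in $V$ and let $\mathcal P$ be a family of at most $N$ pairs of forms. There is a subfamily $A'\subseteq A$ with $|A'|\geq\kappa\delta^\tau|A|$ such that, for all but at most $2D^2\delta N$ pairs $(f,g)\in\mathcal P$, the truth value of $v(f(a))<v(g(a))$ is the same for all $a\in A'$.
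\end{prop}

\begin{proof}
Apply Lemma \ref{lem: pivot} to the at most $2N$ forms occurring in $\mathcal P$. At the cost of a further factor $2^{-D}$, we may assume that the support $S:=\{i:a_i\neq0\}$ is the same for all remaining vectors. For each pair $i<j$ in $S$ in turn, shrink the family of vectors by Lemma \ref{lem: line}. Here $X$ consists of the ratios $a_i/a_j$, and $C$ consists of those ratios
\[\ell(e_i)/\ell'(e_j),\qquad(f,g)\in\mathcal P,\quad\ell,\ell'\in\{f,g\},\]
which are defined and non-zero, so that $|C|\leq4N$. The resulting family $A'$ has the required size.

Fix $a^0\in A'$. Discard a pair $(f,g)$ if $f$ or $g$ cancels at $a^0$, or if the pair contributed an exceptional member of $C$ in one of the applications of Lemma \ref{lem: line}. We discard at most $2(D-1)\delta N+4\binom D2\delta N\leq2D^2\delta N$ pairs.

Let $(f,g)$ be a remaining pair, and regard the terms of $f$ and $g$ as functions on $A'$. Each vanishes everywhere or nowhere. If $T$ and $T'$ are non-zero terms, then $\res(T'/T)$ is constant. Indeed, if they involve the same coordinate then $T'/T$ is itself constant, and otherwise this is what Lemma \ref{lem: line} provides.

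If all terms vanish, then $f=g=0$ on $A'$ and we are done. Otherwise, among the terms of $f$ and $g$, let $T$ have least valuation at $a^0$. Then $\res(T'/T)$ is a constant in $\mathbb F_q$ for every term $T'$. Adding these up, we see that
\[\alpha:=\res(f/T)\quad\text{and}\quad\beta:=\res(g/T)\]
are constants in $\mathbb F_q$. They are not both zero, because neither $f$ nor $g$ cancels at $a^0$. So $\min(v(f),v(g))=v(T)$ throughout $A'$, and $v(f)<v(g)$ holds exactly when $\beta=0$.
\end{proof}

\section{Incidence bounds}\label{sec: applications}

\subsection{The general bound}\label{sec: general}

\begin{theorem}\label{thm: general}
Let $D,d\geq2$, and let $E\subseteq F^x\times F^y$ be a Boolean combination of at most $k$ sets $W_{f,g}$. Suppose that all the polynomials $f$ and $g$ are $F[y]$-linear combinations of the same $D$ monomials in $x$. Put
\[\tau:=D-1+\binom D2,\qquad\epsilon:=\frac{d-1}{\tau d-1}.\]
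If $A\subseteq F^x$ and $B\subseteq F^y$ are finite and $E(A,B)$ is $K_{d,s}$-free, then
\[|E(A,B)|=O_{d,s,k,D}\Big(q^{\epsilon\binom D2}|A|^{1-\epsilon}|B|^{1-\frac{1-\epsilon}{d}}+|A|+|B|\Big).\]
\end{theorem}

\begin{proof}
We may assume that $B$ is non-empty. Replace each $a\in A$ by the vector in $V:=F^D$ which lists the values of the monomials at $a$. Each $b\in B$ then gives at most $k$ pairs of forms $(f(\cdot,b),g(\cdot,b))$. It can cross a set of points only if one of the corresponding comparisons is non-constant on that set.

Given $A_0\subseteq A$ and $1\leq u\leq|A_0|$, define $\delta>0$ by $\kappa\delta^\tau|A_0|=u$, with $\kappa$ as in \eqref{eq: constants}. Some $u$-element subset of $A_0$ is crossed by at most $2D^2k\delta|B|$ elements of $B$. This follows from Proposition \ref{prop: homogeneous} if $\delta\leq1$, and is trivial if $\delta>1$. So Lemma \ref{lem: count} applies with $N:=2D^2k\kappa^{-1/\tau}|B|$, and gives the stated bound.
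\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $d=1$, then $|E(A,B)|\leq s|A|$ and any $\epsilon$ will do. If $d\geq2$, apply Theorem \ref{thm: general} with $D:=\binom{2k}{k}$, the number of monomials of degree at most $k$ in $k$ variables. Note that $\epsilon\binom D2\leq\epsilon\tau\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: point line}]
Choose one equation $y_1x_1+y_2x_2+y_3=0$ for each line, and apply Theorem \ref{thm: general} with $k=1$, $D=3$ and $d=s=2$. Then $\tau=5$ and $\epsilon=\frac19$.
\end{proof}

\subsection{A sharper point-line bound}\label{sec: point line}

The proof above pays once to find the basis and again to fix the ratios of coordinates. The second payment is large only if many pivots were available, and in that case the first was small. Exploiting this lowers $\tau$ to $D-1$, up to logarithms. Step 2 below is an approximate form of the fact that a cell of a generic tropical hyperplane arrangement is determined by its coarse type; see \cite{DJS}.

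\begin{prop}\label{prop: sharp}
Let $A$ be a non-empty finite family of vectors in a $D$-dimensional space $V$, and let $\mathcal L$ be a family of $n\geq1$ forms. Let $0<\delta\leq1$ and $\Lambda:=\log_2(2n)$. There is a subfamily $A'\subseteq A$ with $|A'|=\Omega_{D,q}\big((\delta/\Lambda)^{D-1}|A|\big)$ such that all but $O_D(\delta n)$ members of $\mathcal L$ vanish either everywhere or nowhere on $A'$.
\end{prop}

\begin{proof}
Given a basis, say that the index $i$ \emph{leads} $f$ at $a$ if $a_if(e_i)$ is non-zero and is the first of the terms of least valuation. Let $n_i(a)$ be the number of $f\in\mathcal L$ which $i$ leads at $a$.

\medskip
\underline{Step 1:} There are a basis, numbers $\delta_1,\dots,\delta_{D-1}\geq\delta$, and a subfamily of $A$ of size at least $|A|\prod_{i<D}\frac{\delta_i}{2\Lambda}$, such that at each of its members $a$, at most $(D-1)\delta n$ forms cancel and $n_i(a)\leq\delta_in$ for all $i<D$.

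We run the induction of Lemma \ref{lem: pivot} with $N=n$, changing only the vote. If $|\mathcal L_1|\leq\delta n$, no vote is held, and we can take $\delta_1:=\delta$ since $n_1(a)\leq|\mathcal L_1|$. Otherwise, let each $a$ vote for its top $\lceil\delta n\rceil$ forms as before, and also for every form tied with one of them. By dyadic pigeonholing, there is $\delta_1\geq\delta$ such that at least $|A|/\Lambda$ members of $A$ cast between $\delta_1n/2$ and $\delta_1n$ votes each. Some $g$ receives at least $\delta_1|A|/(2\Lambda)$ votes from these members. Let $A_1$ consist of those among them which voted for $g$, and let $H:=\ker g$.

For $a\in A_1$, a form violating \eqref{eq: pivot} ranks strictly above $g$, so there are still fewer than $\delta n$ such forms. If $1$ leads $f$ at $a$, then
\[v\big(f(a)/f(e_1)\big)\geq v(a_1)=v\big(g(a)/g(e_1)\big),\]
so $a$ voted for $f$. Hence $n_1(a)\leq\delta_1n$. If $i>1$ leads $f$ at $a$, then it also leads $f|_H$ at $a^*$. The inductive hypothesis therefore supplies $\delta_2,\dots,\delta_{D-1}$, and cancellations are counted as in Lemma \ref{lem: pivot}.

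\medskip
\underline{Step 2:} There is a further subfamily $A_2$ of size $\Omega_D\big((\delta/\Lambda)^{D-1}|A|\big)$, with a common support $S$, such that for any $a,a'\in A_2$, at most $D^3\delta n$ forms have different leaders at $a$ and $a'$.

Choose $A_2$ so that the support is constant and each $n_i$ with $i<D$ varies by at most $\delta n$. This divides the size by at most $2^D\prod_{i<D}(2\delta_i/\delta)$. Forms with $f(e_i)=0$ for all $i\in S$ vanish on $A_2$, and we ignore them from now on. Every other form has a leader at every member of $A_2$. Thus $\sum_in_i$ is constant, and $n_D$ varies by at most $D\delta n$.

Fix $a,a'\in A_2$. For $i\in S$, put $\gamma_i:=v(a'_i/a_i)$, and let $\rho_i$ be the number of $j\in S$ with $\gamma_j<\gamma_i$. Suppose that $i$ leads $f$ at $a$ and that $j\neq i$ leads $f$ at $a'$. Then
\[v\Big(\frac{a'_jf(e_j)}{a'_if(e_i)}\Big)\leq0\leq v\Big(\frac{a_jf(e_j)}{a_if(e_i)}\Big),\]
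and the rule for ties makes one of these inequalities strict. So $\gamma_j<\gamma_i$, and hence $\rho_j\leq\rho_i-1$. It follows that the number of forms which change leader is at most
\[\sum_{i\in S}\rho_i\big(n_i(a)-n_i(a')\big)\leq D^3\delta n.\]

\medskip
\underline{Step 3:} We fix residues. For each ordered pair of distinct $i,j\in S$, let $a^{ij}\in A_2$ maximise $v(a_i/a_j)$. Then
\[\lambda_{ij}(a):=\frac{a^{ij}_i/a^{ij}_j}{a_i/a_j}\]
has non-negative valuation on $A_2$. Choose $A'\subseteq A_2$ with $|A'|\geq q^{-D^2}|A_2|$ on which every $\res(\lambda_{ij})$ is constant, and fix $a^0\in A'$. Discard the forms which cancel at $a^0$, and those whose leader at some $a^{ij}$ differs from their leader at $a^0$. By Steps 1 and 2, we discard $O_D(\delta n)$ forms.

Let $f$ be a remaining form, with leader $i$ at $a^0$. For $j\in S\setminus\{i\}$ and $a\in A'$,
\[\frac{a_jf(e_j)}{a_if(e_i)}=\frac{a^{ij}_jf(e_j)}{a^{ij}_if(e_i)}\cdot\lambda_{ij}(a).\]
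The first factor on the right does not depend on $a$, and it has non-negative valuation because $i$ leads $f$ at $a^{ij}$. Summing over $j$, we find that $f(a)/(a_if(e_i))$ has the same residue for all $a\in A'$. This residue is non-zero, as $f$ does not cancel at $a^0$. So $f$ vanishes nowhere on $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
View the points as vectors $(x_1,x_2,1)\in F^3$ and the $n:=|L|$ lines as forms. By Proposition \ref{prop: sharp} with $D=3$, there is $c=c(q)>0$ such that, for $0<\delta\leq1$, every $P_0\subseteq P$ has a subset of size at least $c(\delta/\Lambda)^2|P_0|$ which is crossed by $O(\delta n)$ lines. Given $1\leq u\leq|P_0|$, define $\delta$ by $c(\delta/\Lambda)^2|P_0|=u$. Then some $u$-element subset of $P_0$ is crossed by $O(\delta n)$ lines, the case $\delta>1$ being trivial. So Lemma \ref{lem: count} applies with $\tau=d=s=2$ and $N=O_q(n\Lambda)$. Here $\epsilon=\frac13$, and the theorem follows.
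\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M.~Bays and J.-F.~Martin, \emph{Incidence bounds in positive characteristic via valuations and distality}, Ann. H. Lebesgue \textbf{6} (2023), 627--641.

\bibitem{CW} B.~Chazelle and E.~Welzl, \emph{Quasi-optimal range searching in spaces of finite VC-dimension}, Discrete Comput. Geom. \textbf{4} (1989), 467--489.

\bibitem{CGS} A.~Chernikov, D.~Galvin, and S.~Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~25.

\bibitem{CM} A.~Chernikov and A.~Mennen, \emph{Combinatorial properties of non-archimedean convex sets}, arXiv:2109.04591.

\bibitem{CPS} A.~Chernikov, Y.~Peterzil, and S.~Starchenko, \emph{Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs}, Duke Math. J. \textbf{173} (2024), 419--512.

\bibitem{CEGSW} K.~Clarkson, H.~Edelsbrunner, L.~Guibas, M.~Sharir, and E.~Welzl, \emph{Combinatorial complexity bounds for arrangements of curves and spheres}, Discrete Comput. Geom. \textbf{5} (1990), 99--160.

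\bibitem{DJS} A.~Dochtermann, M.~Joswig, and R.~Sanyal, \emph{Tropical types and associated cellular resolutions}, arXiv:1001.0237.

\bibitem{ES} G.~Elekes and E.~Szab\'o, \emph{How to find groups? (and how to use them in Erd\H{o}s geometry?)}, Combinatorica \textbf{32} (2012), 537--571.

\bibitem{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{JSY} M.~Joswig, B.~Sturmfels, and J.~Yu, \emph{Affine buildings and tropical convexity}, arXiv:0706.1918.

\bibitem{KT} S.~Keel and J.~Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. \textbf{134} (2006), 259--311.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Lewko} M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

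\bibitem{MX} C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{Tar} M.~Tartarotti, \emph{Relative distality and incidence bounds in positive characteristic}, arXiv:2610.37532.

\bibitem{Welzl} E.~Welzl, \emph{On spanning trees with low crossing numbers}, in Data Structures and Efficient Algorithms, Lecture Notes in Comput. Sci., vol.~594, Springer, 1992, 233--249.

\bibitem{Yu} H.-H.~H.~Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem}, arXiv:2610.10649.

\end{thebibliography}

\end{document}
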